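\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\SG{{\rm SG}}
\def\VS{{\rm VS}}

\title[Small gaps and spectral decimation]{Small gaps in the spectrum of Sierpi\'nski gaskets\\ and other fractals with spectral decimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $j$, the $j$-th smallest gap between distinct Dirichlet or Neumann eigenvalues of the Laplacian on the Sierpi\'nski gasket of any dimension $d\geq2$. The smallest Neumann gap is always the first one. The smallest Dirichlet gap is the first one if $d=2$ and the fifth one otherwise. We also find how often bounded gaps occur. For a general class of fractals with spectral decimation, we prove that the eigenvalues are uniformly separated if and only if no cycle of the decimation map repels more strongly than the origin, and we compute the exponent at which the gaps close when one does.
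\end{abstract}
\maketitle

\section{Introduction}
On many symmetric self-similar sets, the eigenvalues of the Laplacian are generated by backward orbits of a rational function $R$. This mechanism, called \emph{spectral decimation}, was found for the Sierpi\'nski gasket by Rammal and Toulouse~\cite{RT}. It led to a full description of the spectrum of the $d$-dimensional gasket $\SG^d$ in~\cite{Shi91,FS} and was extended to other fractals in~\cite{Shi96}. One of its best known consequences is the presence of large gaps in the spectrum~\cite{Str,HSTZ}.

\medskip

Less is known about small gaps. Alonso Ruiz~\cite{AR} proved that on $\SG^2$, with either boundary condition, no two distinct eigenvalues are closer than the first two, and asked for conditions under which other fractals behave similarly. Not all of them do: Constantin, Strichartz and Wheeler~\cite{CSW} had found arbitrarily many distinct eigenvalues of the Vicsek set in arbitrarily short intervals. More recently, Akwei~\cite{Akw} gave two sufficient conditions. The infimum of the gaps is zero if $R$ has a fixed point with $|R'|>R'(0)$. It is positive if, among other assumptions, $|R'|\leq R'(0)$ on the preimage of a suitable interval. These results leave two questions. Which gaps are the small ones, and how often do they occur? And what exactly decides whether the eigenvalues are uniformly separated?

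\medskip

For the gaskets, Theorem~\ref{T:list} answers the first question by listing in increasing order all gaps below their first accumulation point. For $d=2$, the first entry of the list is the result of~\cite{AR}. The Neumann half of that result persists in all dimensions, but the Dirichlet half fails for every $d\geq3$. Theorem~\ref{T:windows} treats the differences $\lambda_{n+k}-\lambda_n$ of distinct eigenvalues for every $k$. The number of $n\leq X$ for which this difference is at most $L$ has the order of an explicit integer power of $\log X$, and the set of differences is well ordered, of type $\omega^\omega$. On $\SG^2$, and in no other dimension, the eigenvalues satisfy $\lambda_{n+k}\geq\lambda_n+\lambda_k$ for all $n,k$.

\medskip

Theorem~\ref{T:general} answers the second question, under hypotheses stated in Section~\ref{S:general}. The smallest gap below $\Lambda$ is $\Lambda^{1-\beta+o(1)}$, where $R'(0)^\beta$ is the supremum of the expansion rates of the cycles of $R$, and the eigenvalues are uniformly separated if and only if $\beta=1$. As an application we obtain the exact order of the smallest gap on every Vicsek set.

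\medskip

Section~\ref{S:prel} recalls the spectrum of $\SG^d$ and describes it by a sequence of expanding reflections. These combine, at the level of the limiting spectrum, the symmetry and the convexity of the inverse branches of $R$ that were used on finite graphs in~\cite{AR}. Section~\ref{S:small} contains the results on gaskets, Section~\ref{S:general} the general criterion, and Section~\ref{S:end} some remaining questions.

\section{Preliminaries and basic facts}\label{S:prel}
Fix $d\geq2$ and put $N=d+1$ and $c=d+3$. The gasket $\SG^d$ is the attractor of the $N$ homotheties of ratio $1/2$ centered at the vertices of a $d$-simplex. On its level-$m$ graph let $\Delta_mf(p)=\sum_{q\sim p}(f(q)-f(p))$. In the Dirichlet case $f$ vanishes at the $N$ corners, and in the Neumann case the sum is doubled at the corners. We normalize the Laplacian as $\Delta=\lim_m c^m\Delta_m$. For a fixed boundary condition,
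\[
\lambda_1<\lambda_2<\lambda_3<\cdots
\]
are the \emph{distinct} positive eigenvalues of $-\Delta$, and $\lambda_0:=0$. Thus $\lambda_0$ is an eigenvalue in the Neumann case and an auxiliary point in the Dirichlet case. Powers of maps denote iterates, and $A\asymp B$ means that $A/B$ stays between two positive constants.

\subsection{Eigenvalues}
The decimation map is $R(z)=z(c-z)$, with inverse branches
\[
\Phi_\pm(z)=\tfrac12\big(c\pm\sqrt{c^2-4z}\big),\qquad \Phi_+=c-\Phi_-,\qquad |\Phi_\pm'(z)|=u(z):=(c^2-4z)^{-1/2}.
\]
The function $\psi=\lim_jc^j\Phi_-^j$ on $[0,c]$ satisfies
\begin{equation}\label{E:psi}
\psi=c\,\psi\circ\Phi_-,\qquad \psi(0)=0,\qquad \psi'(z)=\prod_{j\geq0}c\,u\big(\Phi_-^j(z)\big).
\end{equation}
So $\psi'(0)=1$ and $\psi$ is increasing and strictly convex. In particular $\psi(z)/z$ is strictly increasing and $\psi(z)\leq z\psi'(z)$. Three constants will be used throughout:
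\[
\gamma=\Phi_-(c),\qquad \kappa=\psi'(c),\qquad \theta=\frac{\psi'(c-\gamma)}{\psi'(\gamma)}>1 .
\]
We have $\gamma(c-\gamma)=c$ and $\gamma<2<N<c-\gamma$. More precisely, $\gamma<1.39$ for all $d$, $\gamma<1.27$ for $d\geq3$, and $\gamma<5/4$ for $d\geq4$. For $d=2$ one has $\kappa\approx2.611$.

We use the following description of the spectrum~\cite{Shi91,FS,Shi96}. Let $A_m$ be the set of eigenvalues of $-\Delta_m$. In the Neumann case $A_1=\{0,N,2N\}$. In the Dirichlet case $A_1=\{2,c\}$ if $d=2$ and $A_1=\{2,c,2N\}$ if $d\geq3$. For $m\geq2$, the set $A_m$ consists of $\Phi_\pm(A_{m-1}\setminus\{2N\})$, of $c$ and $2N$, and of $N$ provided that $2N\in A_{m-1}$. The spectrum of $-\Delta$ is the union of the sets $c^m\psi(A_m\setminus\{2N\})$, $m\geq1$.

\subsection{Reflections}
Put $\Sigma_m=\{0\}\cup c^m\psi(A_m\setminus\{2N\})$. For $m\geq2$ define the decreasing map
\[
\iota_m\big(c^m\psi(x)\big)=c^m\psi(c-x),\qquad 0\leq x\leq2 .
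\]
It satisfies
\begin{equation}\label{E:iota}
\big|\iota_m'\big(c^m\psi(x)\big)\big|=\frac{\psi'(c-x)}{\psi'(x)}>1,\qquad \iota_{m+1}(y)=c\,\iota_m(y/c).
\end{equation}
The quotient in~\eqref{E:iota} is strictly decreasing in $x$. It equals $\kappa$ at $x=0$ and $\theta$ at $x=\gamma$.

\begin{proposition}\label{P:structure}
We have $\Sigma_1=\{0,c\psi(N)\}$ in the Neumann case and $\Sigma_1=\{0,c\psi(2),c\psi(c)\}$ in the Dirichlet case. For $m\geq2$,
\begin{equation}\label{E:structure}
\Sigma_m=\Sigma_{m-1}\cup\{c^m\psi(N)\}\cup\iota_m(\Sigma_{m-1}),
\end{equation}
where the three parts are listed from left to right and $\Sigma_{m-1}\subset[0,c^m\psi(\gamma)]$. The only exception is that the middle point $c^m\psi(N)$ is absent in the Dirichlet case with $d=m=2$.
\end{proposition}

\begin{proof}
Apply $c^m\psi$ to the recursion for $A_m$, and use~\eqref{E:psi}, $\Phi_+=c-\Phi_-$ and $\Phi_+(0)=c$. The order follows from $\Phi_-([0,c])=[0,\gamma]$ and $\gamma<N<c-\gamma$.
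\end{proof}

Hence each $\Sigma_m$ is an initial segment of $(\lambda_n)_{n\geq0}$, and $\#\Sigma_m\asymp2^m$. We call the one or two intervals of $\Sigma_m$ between $\max\Sigma_{m-1}$ and $\min\iota_m(\Sigma_{m-1})$ the \emph{middle gaps} of level $m$. By convexity, and since $N=c-2>2$, each has length at least
\begin{equation}\label{E:middle}
c^m\big(\psi(2)-\psi(\gamma)\big)\geq c^m(1-\gamma/2)\,\psi(2).
\end{equation}

\subsection{Windows}
For $k\geq1$, a \emph{$k$-window} is an interval $W=[\lambda_n,\lambda_{n+k}]$ with $n\geq0$. Its length is $|W|$, and its \emph{level} is the least $m\geq1$ with $\lambda_{n+k}\in\Sigma_m$. A window of level $m\geq2$ whose endpoints both lie in $\iota_m(\Sigma_{m-1})$ is the image under $\iota_m$ of a window of lower level. All other windows are called \emph{primitive}.

\begin{proposition}\label{P:windows}
The $k$-windows are exactly the intervals
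\begin{equation}\label{E:decomp}
W=\iota_{m_r}\circ\cdots\circ\iota_{m_1}(W_0),\qquad r\geq0,\quad m_0<m_1<\cdots<m_r,
\end{equation}
where $W_0$ is a primitive $k$-window of level $m_0$. The representation is unique, and $W$ has level $m_r$. The map $\iota_{m_j}$ in~\eqref{E:decomp} multiplies the length by a factor in $[\theta_{t_j},\kappa)$, where $t_j=m_j-m_{j-1}$ and $\theta_t$ increases from $\theta_1=\theta$ to $\kappa$ as $t\to\infty$. For each $L$, only finitely many primitive $k$-windows have length at most $L$.
\end{proposition}

\begin{proof}
The representation follows from~\eqref{E:structure} by induction on the level. A window of level $m-t$ lies in $[0,c^m\psi(x_t)]$ with $x_t=\Phi_-^t(c)$, so by~\eqref{E:iota} we may take $\theta_t=\psi'(c-x_t)/\psi'(x_t)$. A primitive window of level $m\geq2$ contains a middle gap of level $m$, so~\eqref{E:middle} gives the last claim.
\end{proof}

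\section{Small gaps on the gaskets}\label{S:small}
We first state the two theorems and reduce them to four lemmas, which are proved in the second half of the section.

\subsection{The smallest gaps}
Write $\lambda_1=c\psi(\alpha)$, so that $\alpha=2$ in the Dirichlet case and $\alpha=N$ in the Neumann case. The gap immediately below the eigenvalue $c^m\psi(c)$, $m\geq2$, has length
\[
g_m:=\big|\iota_m([0,\lambda_1])\big|=c^m\big(\psi(c)-\psi(\Phi_+\Phi_-^{m-2}(\alpha))\big).
\]

\begin{theorem}\label{T:list}
The sequence $g_m$ increases strictly to $\kappa\lambda_1$. The gaps between consecutive distinct eigenvalues on $\SG^d$ that have length at most $\kappa\lambda_1$ are the following, each occurring exactly once:
\[
\begin{array}{ll}
\text{Neumann, }d\geq2: & \lambda_1-\lambda_0<g_2<g_3<\cdots,\\[2pt]
\text{Dirichlet, }d=2: & \lambda_2-\lambda_1<g_2<g_3<\cdots,\\[2pt]
\text{Dirichlet, }d\geq3: & \lambda_6-\lambda_5=g_2<g_3<\cdots.
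\end{array}
\]
In particular, for $d\geq3$ the minimal Dirichlet gap is $c^2\big(\psi(c)-\psi(\Phi_+(2))\big)$, which is less than $\frac4{d+1}(\lambda_2-\lambda_1)$.
\end{theorem}

\begin{proof}
By~\eqref{E:iota}, $g_m=\int_0^{\lambda_1}|\iota_2'(c^{2-m}y)|\,dy$. This increases strictly to $\kappa\lambda_1$, and $g_2\geq\theta\lambda_1$.

Write a $1$-window as in~\eqref{E:decomp}. Reflections increase lengths. So by Lemma~\ref{L:primitive}, a window of length at most $\kappa\lambda_1$ has $W_0=[0,\lambda_1]$, or else $W_0=[\lambda_1,\lambda_2]$ in the Dirichlet case with $d=2$.

Let $W_0=[0,\lambda_1]$. For $r=0$ we get $W_0$ itself, which is a gap between eigenvalues only in the Neumann case. For $r=1$ we get the gaps $g_m$. For $r\geq2$ the length is at least $\theta g_2$. If $d\geq3$, then $\theta g_2\geq\theta^2\lambda_1>\kappa\lambda_1$ by Lemma~\ref{L:constants}. If $d=2$, then $g_2>2.2\lambda_1$ by~\eqref{E:values} below, and $\theta g_2>1.35\cdot2.2\lambda_1>\kappa\lambda_1$ by the same lemma.

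In the Dirichlet case with $d=2$, \eqref{E:values} gives $2.2\lambda_1<\lambda_2-\lambda_1<g_2$. So $[\lambda_1,\lambda_2]$ is the first entry of the list, and its reflections are again longer than $\kappa\lambda_1$.

In the Dirichlet case with $d\geq3$ we have $\Sigma_2=\{\lambda_0,\dots,\lambda_6\}$, so $g_2=\lambda_6-\lambda_5$. Finally, $g_2<\kappa\lambda_1<2\lambda_1$ by Lemma~\ref{L:constants}, while convexity gives
\begin{equation}\label{E:first}
\lambda_2-\lambda_1=c\big(\psi(c)-\psi(2)\big)>(c/2-1)\lambda_1=\tfrac{d+1}2\lambda_1 .\qedhere
\end{equation}
\end{proof}

\subsection{Gaps of higher order}
By Proposition~\ref{P:windows} the minimum
\[
\ell_k=\min_{n\geq0}(\lambda_{n+k}-\lambda_n)
\]
exists and is attained by a primitive window.

\begin{theorem}\label{T:windows}
The following hold on $\SG^d$ for either boundary condition.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.2em,itemsep=.4em]
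\item Let $k\geq1$, $L\geq\ell_k$ and $s=\lfloor\log(L/\ell_k)/\log\kappa\rfloor$. Then, as $X\to\infty$,
\[
\#\{n\leq X:\lambda_{n+k}-\lambda_n\leq L\}\asymp(\log X)^s ,
\]
with constants depending on $d,k,L$. In particular $\liminf_n(\lambda_{n+k}-\lambda_n)=\kappa\ell_k$.
\item For each $k\geq1$, the set $G_k=\{\lambda_{n+k}-\lambda_n:n\geq0\}$ is well ordered and has order type $\omega^\omega$.
\item For every $d$ we have $\ell_1=\lambda_1$. The equality $\ell_k=\lambda_k$ holds for all $k$, that is,
\[
\lambda_{n+k}\geq\lambda_n+\lambda_k\qquad\text{for all }n,k\geq0,
\]
if and only if $d=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $\#\Sigma_m\asymp2^m$, it suffices to show that the number of $k$-windows of level at most $M$ and length at most $L$ is $\asymp M^s$.

For the lower bound, take a primitive $W_0$ of length $\ell_k$ and any $s$ indices in $(m_0,M]$ in~\eqref{E:decomp}. This gives $\binom{M-m_0}{s}$ different windows of length at most $\kappa^s\ell_k\leq L$.

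For the upper bound, note that $\kappa^{s+1}\ell_k>L$ and choose $T$ with $\theta_T^{s+1}\ell_k>L$. If $|W|\leq L$ in~\eqref{E:decomp}, there are finitely many choices for $W_0$, and $r$ is bounded because $\theta^r\ell_k\leq L$. Moreover, at most $s$ of the increments $t_j$ are $\geq T$. This leaves $O(M^s)$ possibilities. The formula for the lower limit follows by taking $L<\kappa\ell_k$ and $L=\kappa\ell_k$.

(ii) Fix $W_0$ and $r$, and regard $|W|$ as a function of $(t_1,\dots,t_r)\in\mathbb N^r$. By~\eqref{E:iota}, raising $t_j$ by one replaces $H=\iota_{m_r}\circ\cdots\circ\iota_{m_j}$ by $y\mapsto cH(y/c)$. By Lemma~\ref{L:monotone} this increases $|H'|$, and hence $|W|$. So for every $L$, the set $G_k\cap[0,L]$ is contained in a finite union of images of sets $\mathbb N^r$ under maps that preserve the product order. Each such image is well ordered, of type at most $\omega^r$, and the type of a finite union is at most the natural sum of the types~\cite{dJP}. Thus $G_k$ is well ordered, of type at most $\omega^\omega$.

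Conversely, for every window $W$ the lengths $|\iota_m(W)|$ increase strictly to $\kappa|W|$. By induction on $r\geq1$, every left neighborhood of $\kappa^r|W|$ therefore contains a subset of $G_k$ of type $\omega^r$. So the type is at least $\omega^\omega$.

(iii) The equality $\ell_1=\lambda_1$ follows from Theorem~\ref{T:list} and~\eqref{E:first}. The case $d=2$ is Lemma~\ref{L:super}. Let $d\geq3$ and choose $n$ with $\lambda_n=c^2\psi(N)$. Then $\lambda_{2n}=c^2\psi(c)$ by~\eqref{E:structure}. Lemma~\ref{L:constants} gives $\psi(c)-\psi(N)\leq2\kappa<4\leq\psi(N)$, so $\lambda_{2n}<2\lambda_n$.
\end{proof}

\begin{remark}
In the Dirichlet case, the inequality $\lambda_{n+k}-\lambda_n\geq\lambda_{k+1}-\lambda_1$ for $n\geq1$ might seem a more natural extension of~\cite{AR}. It is false already for $d=k=2$, since $\lambda_5-\lambda_3<\lambda_3-\lambda_1$ by~\eqref{E:values}.
\end{remark}

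\subsection{Estimates for the inverse functions}
For $d=2$ we need six values of $\psi$. For $z\in[0,5]$, the points $z_j=\Phi_-^j(z)$ satisfy $z_j=z_{j-1}/(5-z_j)\leq z_{j-1}/3$. Hence $\psi(z)=z\prod_{j\geq1}(1-z_j/5)^{-1}$ lies between $z$ and $z/(1-z/10)$. Applying this enclosure to $\psi(z)=5^8\psi(z_8)$ gives, with errors below $10^{-4}$,
\[
\begin{array}{c|cccccc}
z&2&3&\Phi_+(5)&\Phi_+(3)&\Phi_+(2)&5\\ \hline
\psi(z)&2.2421&3.6153&4.5964&5.8595&6.4045&7.4514
\end{array}
\]
The positive points of $\Sigma_2$ for $d=2$ are therefore, with errors below $10^{-2}$,
\begin{equation}\label{E:values}
\begin{array}{l|ccccc|c}
&\lambda_1&\lambda_2&\lambda_3&\lambda_4&\lambda_5&g_2\\ \hline
\text{Dirichlet}&11.211&37.257&114.910&160.112&186.286&26.174\\
\text{Neumann}&18.076&90.381&146.489&186.286&&39.797
\end{array}
\end{equation}

\begin{lemma}\label{L:constants}
If $d=2$, then $\kappa<2.7$ and $\theta>1.35$. If $d\geq3$, then $\kappa<\frac{c-2}{c-4}\leq2$ and $\theta^2>\kappa$.
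\end{lemma}

\begin{proof}
Since $\Phi_-(z)\leq z/(c-\gamma)$ on $[0,c]$, we have
\[
\sum_{j\geq0}\Phi_-^j(\gamma)\leq\frac{\gamma(c-\gamma)}{c-\gamma-1}=\frac c{c-\gamma-1}.
\]
Together with~\eqref{E:psi} and $c(c-\gamma-1)>(c-2)^2$, this gives
\[
\kappa^{-2}\geq\Big(1-\frac4c\Big)\Big(1-\frac4{c(c-\gamma-1)}\Big)>\Big(1-\frac4c\Big)\Big(1-\frac4{(c-2)^2}\Big)=\Big(\frac{c-4}{c-2}\Big)^2 .
\]
The first inequality yields $\kappa<2.7$ for $c=5$ and $\kappa<1.92$ for $c=6$. Next,
\[
\theta^2=\prod_{j\geq0}\frac{c^2-4\Phi_-^j(\gamma)}{c^2-4\Phi_-^j(c-\gamma)},
\]
and every factor exceeds $1$. For $c=5$ the first factor exceeds $1.84>1.35^2$. For $c=6$ the first two exceed $1.81$ and $1.08$, so $\theta^2>1.95>\kappa$. For $c\geq7$ we use $\gamma<5/4$. The first factor then exceeds $\frac{c^2-5}{c^2-4c+5}$, which is at least $\frac{c-2}{c-4}$ because $c^2-9c+15\geq0$.
\end{proof}

\begin{lemma}\label{L:monotone}
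Let $2\leq m_1<\dots<m_r$ and $H=\iota_{m_r}\circ\cdots\circ\iota_{m_1}$. Then $|H'|$ is strictly decreasing on $[0,c^{m_1}\psi(\gamma)]$.
\end{lemma}

\begin{proof}
Write $y=c^{m_1}\psi(x)$ with $0\leq x\leq\gamma$, and put $z_0=c-x$. For $i\geq1$ put $z_i=\Phi_+(z_{i-1})$ if $m_1+i\in\{m_2,\dots,m_r\}$, and $z_i=\Phi_-(z_{i-1})$ otherwise. Then $H(y)=c^{m_r}\psi(z_{m_r-m_1})$. With $u_i=u(z_i)$, formula~\eqref{E:psi} gives
\[
|H'(y)|=\frac1{\psi'(x)}\prod_{i\geq0}c\,u_i .
\]
It suffices to show that the product decreases in $x$. We have $(\log u)'=2u^2$, $dz_0/dx=-1$ and $|dz_i/dx|=u_0\cdots u_{i-1}$. So the logarithmic derivative of the product is at most $2u_0(S-u_0)$, where
\[
S=\sum_{i\geq1}u_i^2\,u_{i-1}\cdots u_1\leq u_1^2+\frac{u_1U^2}{1-U},\qquad U=u(c).
\]
If $c\geq6$, then $(c-4)(1-U)>1$, and so $S\leq U^2/(1-U)<1/c\leq u_0$. If $c=5$, then $z_0\geq5-\gamma$ gives $u_0>0.3$ and $z_1\leq\Phi_+(5-\gamma)<4.13$. Hence $u_1<0.35$ and $S<0.26<u_0$.
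\end{proof}

\subsection{Primitive gaps and superadditivity}

\begin{lemma}\label{L:primitive}
Every primitive $1$-window is longer than $\kappa\lambda_1$, except for $[0,\lambda_1]$ and, in the Dirichlet case with $d=2$, for $[\lambda_1,\lambda_2]$.
\end{lemma}

\begin{proof}
The primitive $1$-windows are those of level $1$ and the middle gaps.

\emph{Dirichlet case.} If $d\geq3$, then $\lambda_2-\lambda_1>2\lambda_1>\kappa\lambda_1$ by~\eqref{E:first}. By~\eqref{E:middle}, a middle gap of level $m$ has length at least $c^{m-1}(1-\gamma/2)\lambda_1$. This exceeds $2\lambda_1$ if $d\geq3$, and $7\lambda_1$ if $d=2$ and $m\geq3$. For $d=m=2$ the middle gap is $\lambda_3-\lambda_2>6\lambda_1$ by~\eqref{E:values}.

\emph{Neumann case.} Put $y=\Phi_-(N)$. Then $y<1$ because $R(1)>N$, so $\lambda_1=c^2\psi(y)<c^2\psi(2)/2$. By~\eqref{E:middle}, a middle gap of level $m\geq3$ is longer than $c(2-\gamma)\lambda_1>3\lambda_1$.

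The middle gaps of level $2$ are $\lambda_2-\lambda_1=(c-1)\lambda_1$ and $\lambda_3-\lambda_2=c^2(\psi(c-y)-\psi(N))$. The first is clearly long enough. For $d=2$, the second exceeds $3\lambda_1$ by~\eqref{E:values}. For $d\geq3$ we have $y>3/4$, because $R(3/4)<N$, and $y=N/(c-y)<\frac{c-2}{c-1}$. By convexity and~\eqref{E:psi},
\[
\frac{\lambda_3-\lambda_2}{\lambda_1}\geq\frac{(2-y)\psi'(N)}{y\,\psi'(y)}=\frac{2-y}y\cdot\frac c{c-2y}>\frac c{c-2}\cdot\frac c{c-3/2}\geq\frac{c-2}{c-4}>\kappa .
\]
The next to last inequality is equivalent to $(3c-2)(c-6)\geq0$.
\end{proof}

\begin{lemma}\label{L:super}
If $d=2$, then $\lambda_{i+j}\geq\lambda_i+\lambda_j$ for all $i,j\geq0$.
\end{lemma}

\begin{proof}
We prove the inequality for $\lambda_{i+j}\in\Sigma_m$ by induction on $m$. It is trivial for the Neumann set $\Sigma_1$, and it is read off from~\eqref{E:values} for the Dirichlet set $\Sigma_2$. For the induction step write $\Sigma_{m-1}=\{\lambda_0,\dots,\lambda_K\}$. Then
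\[
\lambda_{K+1}=5^m\psi(3),\qquad \lambda_{2K+2-l}=\iota_m(\lambda_l)\quad(0\leq l\leq K).
\]
Let $1\leq i\leq j$ and $K<i+j\leq2K+2$. There are four cases.
\begin{enumerate}[label=(\alph*),leftmargin=2em,itemsep=.3em]
\item If $j\leq K$, then $\lambda_i+\lambda_j\leq2\cdot5^m\psi(\gamma)\leq5^m\psi(2\gamma)<\lambda_{K+1}\leq\lambda_{i+j}$.
\item If $j=2K+2-l$ with $l\leq K$, then $i\leq l$. By~\eqref{E:iota} and the induction hypothesis,
\[
\lambda_{i+j}-\lambda_j=\iota_m(\lambda_{l-i})-\iota_m(\lambda_l)\geq\lambda_l-\lambda_{l-i}\geq\lambda_i .
\]
\item If $i=j=K+1$, the claim is $\psi(5)\geq2\psi(3)$, which holds by the table of values of $\psi$.
\item If $i\leq K$ and $j=K+1$, put $l=K+1-i$ and $\nu=5^m\psi(2)$. Then
\[
\lambda_{i+j}-\lambda_j=\iota_m(\lambda_l)-\iota_m(\nu)\geq\nu-\lambda_l,
\]
so it suffices to show $\lambda_i+\lambda_l\leq\nu$. In the Dirichlet case with $m=3$ we have $K=5$, and~\eqref{E:values} gives $\lambda_i+\lambda_l<230<\nu$. In all other cases the point $5^{m-1}\psi(3)$ of $\Sigma_{m-1}$ has index $\lceil K/2\rceil$, which is at least $\min(i,l)$. Hence
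\[
\lambda_i+\lambda_l\leq5^{m-1}\big(\psi(3)+\psi(5)\big)<11.1\cdot5^{m-1}<\nu .\qedhere
\]
\end{enumerate}
\end{proof}

\section{Small gaps under general spectral decimation}\label{S:general}
From now on $R$ is a real rational function of degree $D\geq2$ with $R(0)=0$ and $c:=R'(0)>1$, and $I=[0,b]$. Preimages are taken in the Riemann sphere $\widehat{\mathbb C}$. Our first assumption is:
\begin{enumerate}[label=(H1),leftmargin=3em]
\item $R^{-1}(I)\subset I$, and $R$ has an attracting fixed point outside $I$ (for instance $\infty$, if $R$ is a polynomial).
\end{enumerate}

We record some consequences; see~\cite{Mil} for the standard facts used. There is no critical value in $(0,b)$, since some nearby real values would have non-real preimages. Also $R(b)\notin(0,b)$, since points to the right of $b$ are not mapped into $I$. So $R$ has $D$ monotone inverse branches $\phi_0,\dots,\phi_{D-1}\colon I\to I$, numbered from left to right. Their images have disjoint interiors but may touch, and $\phi_0(0)=0$. For a word $w=w_1\dots w_n$ put $\phi_w=\phi_{w_n}\circ\cdots\circ\phi_{w_1}$ and $|w|=n$.

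By the Schwarz lemma, every orbit in the simply connected invariant domain $\widehat{\mathbb C}\setminus I$ converges to the attracting fixed point. So $I$ contains no attracting or parabolic fixed point, and therefore $\phi_0^j\to0$ on $I$. The Koenigs function $\psi=\lim_jc^j\phi_0^j$ is continuous on $I$, has a positive derivative on $[0,b)$, and satisfies $\psi=c\,\psi\circ\phi_0$. If $\phi_0(b)$ is not a critical point, then $\psi'$ is bounded on $I$.

Let $\Sigma\subset[0,\infty)$ be the set of eigenvalues. We use spectral decimation in the following form.
\begin{enumerate}[label=(H\arabic*),start=2,leftmargin=3em,itemsep=.3em]
\item $\Sigma\subset\bigcup_{m\geq j\geq0}c^m\psi(R^{-j}(E))$ for a finite set $E\subset I$, each point of which is preperiodic or eventually leaves $I$.
\item There are $a\in(0,b)$ and $m_0\geq0$ with $c^{m_0+n}\psi(R^{-n}(a))\subset\Sigma$ for all $n\geq0$.
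\end{enumerate}
For example, $\SG^d$ satisfies (H1)--(H3) with $I=[0,c]$ and $E=\{0,2,N\}$.

\subsection{The criterion}
Define
\[
\delta(\Lambda)=\min\{\lambda'-\lambda:\ \lambda,\lambda'\in\Sigma,\ \lambda<\lambda'\leq\Lambda\},
\]
and define $\beta$ by
\begin{equation}\label{E:beta}
c^\beta=\sup\big\{|(R^p)'(x)|^{1/p}:\ p\geq1,\ x\in[0,b),\ R^p(x)=x\big\}.
\end{equation}
The fixed point $0$ shows that $\beta\geq1$, and $\beta$ is finite because $R'$ is bounded on $R^{-1}(I)$.

\begin{theorem}\label{T:general}
Assume {\rm(H1)--(H3)}. The distinct eigenvalues are uniformly separated if and only if
\[
|(R^p)'(x)|\leq R'(0)^p\qquad\text{whenever }p\geq1,\ x\in[0,b)\text{ and }R^p(x)=x .
\]
More precisely, as $\Lambda\to\infty$,
\[
C^{-1}\Lambda^{1-\beta}\leq\delta(\Lambda)\leq\Lambda^{1-\beta+o(1)}
\]
for a constant $C$. If the supremum in~\eqref{E:beta} is attained, or if $\phi_0(b)$ is not a critical point of $R$, then $\delta(\Lambda)\asymp\Lambda^{1-\beta}$.
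\end{theorem}

Pulling back consecutive points along inverse branches, as in Step~1 below, is the method of~\cite{Akw}. We replace the one-step bound on $|R'|$ used there by a comparison with cycles, which rests on the distortion estimate of Lemma~\ref{L:Koebe}.

\begin{proof}
The criterion follows from the two bounds. Below, $C$ denotes constants independent of $m$, $n$ and $w$. Note that $\delta$ is non-increasing.

\emph{Step 1: reduction to words.} Let $P$ consist of $E$, of $\{0,b\}\cup R^{-1}(\{0,b\})$, and of the forward images of these points that lie in $I$. It is finite by (H2), and $R(P)\cap I\subset P$. Put $X_0=P$ and $X_m=P\cup R^{-1}(X_{m-1})$. Then
\begin{equation}\label{E:Xm}
X_m\cap\phi_i(I)=\phi_i(X_{m-1})\qquad(0\leq i<D).
\end{equation}
The endpoints of the intervals $\phi_i(I)$ belong to $P$. So two consecutive points of $X_m$ either lie in one interval $\phi_i(I)$, where~\eqref{E:Xm} applies, or are consecutive points of $P$. By induction, the interval between them is $\phi_w(J)$, where $|w|\leq m$ and $J$ is one of the finitely many intervals between consecutive points of $P$.

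Put $Y_m=c^m\psi(X_m)$. By (H2), $\Sigma\subset\bigcup_mY_m$. By~\eqref{E:Xm} with $i=0$, we have $Y_m\cap[0,c^{m-1}\psi(b)]=Y_{m-1}$. Hence $\Sigma\cap[0,c^m\psi(b)]\subset Y_m$, and Lemma~\ref{L:Koebe}(i) gives
\begin{equation}\label{E:lower}
\delta\big(c^m\psi(b)\big)\geq C^{-1}c^m\min_{|w|\leq m}|(\psi\circ\phi_w)'(b/2)| .
\end{equation}

\emph{Step 2: the lower bound.} By~\eqref{E:lower} it suffices to prove
\begin{equation}\label{E:claim}
|(\psi\circ\phi_w)'(b/2)|\geq C^{-1}c^{-\beta|w|}.
\end{equation}
Since $\psi\circ\phi_0=\psi/c$ and $\beta\geq1$, we may remove all final letters $0$ from $w$. The empty word is trivial, so assume that the last letter of $w$ is not $0$. With $e=\phi_0(b)\in(0,b)$ we then have $\phi_w(I)\subset[e,b]$. Therefore $\phi_0\circ\phi_w$ maps $I$ into the fixed compact interval $Z=[\phi_0(e),e]\subset(0,b)$, and it has a fixed point $x\in Z$. As $R^{|w|+1}(x)=x$, the definition of $\beta$ gives
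\[
|(\psi\circ\phi_w)'(x)|=c\,\psi'(x)\,|(\phi_0\circ\phi_w)'(x)|\geq c\,\Big(\min_Z\psi'\Big)\,c^{-\beta(|w|+1)} .
\]
Lemma~\ref{L:Koebe}(ii) now yields~\eqref{E:claim}.

\emph{Step 3: the upper bound.} If $\beta=1$ there is nothing to prove. Otherwise take a cycle $O\subset(0,b)$ of period $p$ whose multiplier has modulus $c^{\beta'p}$, with $1<\beta'\leq\beta$. For every $n$ we have $\prod_{x\in O}|(R^n)'(x)|=c^{\beta'np}$. So some $x\in O$ satisfies $|(R^n)'(x)|\geq c^{\beta'n}$. Choose $w$ of length $n$ with $\phi_w(R^n(x))=x$, and put $f=\psi\circ\phi_w$. Then $|f'(R^n(x))|\leq\psi'(x)c^{-\beta'n}$.

Fix two distinct points $a_1,a_2\in R^{-1}(a)\subset(0,b)$. The two parts of Lemma~\ref{L:Koebe} give
\[
0<|f(a_1)-f(a_2)|\leq C|f'(b/2)|\leq C^2\psi'(x)\,c^{-\beta'n},
\]
with $C$ independent of the cycle. By (H3), the numbers $c^{m_0+1+n}f(a_i)$ are eigenvalues. Hence
\[
\delta\big(c^{m_0+1+n}\psi(b)\big)\leq C\Big(\max_O\psi'\Big)c^{(1-\beta')n}\qquad\text{for all }n.
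\]
Since $\beta'$ can be taken arbitrarily close to $\beta$, we get $\delta(\Lambda)\leq\Lambda^{1-\beta+o(1)}$. If the supremum is attained, take $\beta'=\beta$. If $\phi_0(b)$ is not critical, then $\psi'$ is bounded, and we may let $\beta'\to\beta$ for each fixed $n$. In both cases $\delta(\Lambda)\leq C\Lambda^{1-\beta}$.
\end{proof}

\subsection{Distortion of the inverse functions}

\begin{lemma}\label{L:Koebe}
Assume {\rm(H1)}. With constants independent of the word $w$, the function $f=\psi\circ\phi_w$ satisfies:
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.2em]
\item $|f'(y)|\geq C^{-1}|f'(b/2)|$ for all $y\in(0,b)$;
\item $|f'(y)|\leq C_Z|f'(b/2)|$ for all $y$ in a compact set $Z\subset(0,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forward orbits of $\infty$ and of the critical values meet a small complex neighborhood of $I$ at most in $0$ and $b$. For small $\eta>0$, the function $h(\zeta)=b\sin^2\zeta$ therefore maps the rectangle
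\[
Q=\{0<\operatorname{Re}\zeta<\pi/2,\ |\operatorname{Im}\zeta|<\eta\}
\]
conformally onto a simply connected domain $\Omega\supset(0,b)$ that avoids these orbits. The functions $c^j\phi_0^j\circ\phi_w$ extend to univalent holomorphic functions on $\Omega$. They converge on $(0,b)$ to the non-constant function $f$. By normality and Hurwitz's theorem, $f$ too extends univalently to $\Omega$.

Apply Koebe's distortion theorem~\cite[Chapter~1]{Pom} to $F=f\circ h$. It gives (ii), and also (i) on compact subsets of $(0,b)$. In the disc $|\zeta-\eta|<\eta$, which lies in $Q$, it gives
\[
|F'(t)|\geq\frac t{8\eta}|F'(\eta)|\qquad(0<t\leq\eta).
\]
Since $h'(t)\leq2bt$, this proves (i) near $0$. The endpoint $b$ is symmetric.
\end{proof}

\subsection{Vicsek sets}
Let $\VS_n$, $n\geq2$, be the Vicsek set of order $n$, formed by $4n-3$ cells arranged in a cross. We recall its Neumann spectrum from~\cite{Zho} and~\cite[Section~2]{CSW}. With $x=3z-1$ and the Chebyshev polynomials $T_j,U_j$,
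\[
R(z)=z\,\big(U_{n-1}(x)-U_{n-2}(x)\big)\big(U_{n-1}(x)-3U_{n-2}(x)\big),\qquad c=(2n-1)(4n-3).
\]
Up to a constant factor, every eigenvalue has the form $c^m\psi(\phi_w(0))$ or $c^m\psi(\phi_w(4/3))$ with $m\geq|w|$. Moreover, all numbers $c^{|w|+1}\psi(\phi_w(\phi_2(0)))$ are eigenvalues.

\begin{corollary}\label{C:Vicsek}
Let $z_n$ be the largest fixed point of $R$. The Neumann spectrum of $\VS_n$ satisfies
\[
\delta(\Lambda)\asymp\Lambda^{1-\beta_n},\qquad\beta_n=\frac{\log R'(z_n)}{\log c}>1 .
\]
For the classical Vicsek set, $\beta_2=\log(5+8\sqrt2)/\log15\approx1.031$.
\end{corollary}

\begin{proof}
Put $q=2n-1$, the degree of $R$. Substituting $x=\cos t$ gives
\begin{align*}
3R(z)&=2+2T_q(x)-(1+x)U_{q-1}(x),\\
R'(z)&=(2q-1)U_{q-1}(x)-(1+x)U_{q-1}'(x).
\end{align*}
So $R$ takes the values $0$ and $4/3$ alternately at $x=\cos(j\pi/q)$, $j=q,\dots,1$, and $R(4/3)>4/3$. Hence (H1) holds with $I=[0,4/3]$. The facts recalled above give (H2) and (H3), with $E=\{0,4/3\}$ and $a=\phi_2(0)$. All cycles lie in $[0,z_n]$. By Theorem~\ref{T:general}, it remains to show that $R'(z_n)>c$ and that $|R'|\leq R'(z_n)$ at every periodic point.

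For $n=2$ we have $R'(z)=108z^2-96z+15\geq-19/3$ and $z_2=(4+\sqrt2)/6$. So the maximum of $|R'|$ on $[0,z_2]$ is $R'(z_2)=5+8\sqrt2>15$.

Let $n\geq3$. For $z\in[0,2/3]$, that is $|x|\leq1$, the bounds $|U_{q-1}|\leq q$ and $|U_{q-1}'|\leq q(q^2-1)/3$ give
\[
|R'(z)|\leq B_q:=q(2q-1)+\tfrac23q(q^2-1),\qquad\text{and } B_q>c .
\]
For $x\geq1$, the ratio $\rho_n=U_{n-1}/U_{n-2}$ satisfies $\rho_2=2x$ and $\rho_n=2x-1/\rho_{n-1}$. By induction, $1<\rho_n\leq2x$ and $\rho_n'\geq2$. Thus $\rho_n=3$ at exactly one point $x_*>1$, and $x_*\geq3/2$. The corresponding point $z_*$ is the largest zero of $R$. On $(2/3,z_*)$ we have $R<0$, so this interval contains no periodic point. On $[z_*,z_n]$ the derivative $R'$ is positive and increasing, because all zeros of $R$ are real. It therefore suffices to prove $R'(z_*)>B_q$.

We have
\[
R'(z_*)=2(1+x_*)\,U_{n-2}(x_*)^2\rho_n'(x_*)\geq10\,U_{n-2}(3/2)^2 .
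\]
For $n=4$ the right side is $640$, while $B_7=315$. Each further step in $n$ multiplies the right side by more than $6$ and $B_q$ by less than $3$. For $n=3$ we have $x_*=(3+\sqrt{13})/4$ and $R'(z_*)=8\sqrt{13}\,x_*(1+x_*)>126>125=B_5$.
\end{proof}

\section{Concluding remarks}\label{S:end}
The coincidence of the minimal Dirichlet gap with the spectral gap, found in~\cite{AR}, is special to dimension two. Even there it holds by a narrow margin, $26.05$ against $26.17$ in~\eqref{E:values}. Uniform separation is more robust, and in the setting of Section~\ref{S:general} it is decided by the cycles of $R$.

Three points are left open. First, for $d\geq3$ and $k\geq2$ we know $\ell_k$ only as a minimum over finitely many primitive windows. Second, the lower bound in Theorem~\ref{T:general} uses that the points of $E$ are preperiodic or leave $I$. We do not know whether this holds for every fractal with spectral decimation; the upper bound does not need it. Third, Akwei~\cite{Akw} showed that the eigenvalues of the planar gasket of level $3$ are not uniformly separated. It would be interesting to decide for which dimensions and levels a gasket has $\beta=1$.

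\end{document}
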